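\documentclass[10pt,twocolumn,aps,prl,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=cyan]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TG}{\textrm{\tiny TG}}

\begin{document}

\title{Rotating Tantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a tantum gravity limit that contains rotating black holes together with their thermodynamics. It is a Carroll contraction of the axisymmetric Einstein action that exists in any dimension and needs no additional degrees of freedom. Its thermal saddles are precisely the stationary black holes with a $t$--$\varphi$ reflection symmetry, including Kerr and Myers--Perry. Temperature, area law, and first law all follow from its variational principle. In four dimensions and at fixed angular momentum we also control the action away from its saddles: after eliminating the conformal factor, it is an explicit function of one modulus plus a non-negative functional. As a consequence, the Kerr saddle has exactly one negative mode for $a^2/m^2<2\sqrt3-3$ and none for faster rotation, where it is protected by a barrier whose height we determine.
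\end{abstract}

\maketitle

Play a film of a spinning top backwards and you see a different top. Play it backwards and watch it in a mirror, and the original top returns. Black holes behave in the same way: Schwarzschild is invariant under time reversal, while Kerr is only invariant under the combined reflection $(t,\varphi)\to(-t,-\varphi)$. We show in this Letter that this distinction decides whether rotation survives in tantum gravity.

Tantum gravity (TG) was proposed by Ecker, Fiorucci, and Grumiller \cite{EFG} as the limit $c\to0$, $G_N\to0$, $\hbar\to\infty$ at fixed
\begin{equation}
G_M=G_N\,c^{-4}\qquad\qquad\kappa=\hbar\,c~.
\end{equation}
Their main result is an action, with boundary term, for the spherically symmetric sector. It is of magnetic Carroll type \cite{HSR,HOOS}, and its saddle point reproduces Schwarzschild thermodynamics. They left open how to take the limit so that rotating black holes are included.

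In three dimensions rotation can be accommodated by Kaluza--Klein reduction \cite{CBH} or by global identifications \cite{AFHR}. In higher dimensions Kol\'a\v{r}, Kubiz\v{n}\'ak, and Tadros proved that stationary axisymmetric solutions of magnetic Carroll gravity are static \cite{KKT}. The work closest to ours, by Ecker, Grumiller, H\"orl, Leturcq-Daligaux, and P\'erez \cite{Kerroll}, circumvents this theorem in two ways. One dresses Carroll--Schwarzschild with an angular momentum that does not affect its geometry. The other uses an odd-power expansion in $c$ to build an extended theory, with more degrees of freedom, that has a Kerr-like ``Kerroll'' solution (see also \cite{BEKZ}). That paper computes the charges and observes that the thermodynamic formulas of Kerr have a finite TG-like scaling limit. It names higher-dimensional rotating solutions and their Carroll extremal surfaces as open problems. Static boundary terms of the magnetic theory were studied by Xu and Chu \cite{XuChu}, who stop short of an intrinsic rotating ensemble. To our knowledge, no rotating partition function has been derived from a Carroll action above three dimensions.

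We obtain three results.
\begin{enumerate}
\item In any dimension $D\geq3$ and for any cosmological constant, the Einstein action for axisymmetric fields has a TG limit that retains rotation, Eq.~\eqref{eq:main}. It is a Carroll theory with as many canonical pairs and constraints as its parent.
\item Its thermal saddles are precisely the non-extremal stationary vacuum black holes with $t$--$\varphi$ symmetry. Their temperature, the extremality of their Carroll extremal surface, the area law, and the first law are consequences of the action.
\item For $D=4$ and flat asymptotics, the action at fixed angular momentum obeys a sharp, fully non-linear lower bound once the conformal factor is eliminated, Eq.~\eqref{eq:reduced}. This determines all negative modes of Kerr in the limiting theory.
\end{enumerate}

To see which limit is needed, note that the Kerr parameter is $a=cJ_{\rm phys}/E$. Keeping it finite forces us to hold fixed
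\begin{equation}
J=c\,J_{\rm phys}\qquad\qquad\Omega=\Omega_{\rm phys}/c~,
\end{equation}
as in \cite{Kerroll}. Then $J/\kappa=J_{\rm phys}/\hbar$, so the spin quantum number stays finite. In these units the magnetic limit sends all gravitational momenta to zero. It contracts phase space around the data that are invariant under time reversal, and thus it loses $J$. The remedy is to contract around the data that are invariant under the $t$--$\varphi$ reflection. Table~\ref{tab:1} compares the two choices. In both, exactly one member of each canonical pair is scaled to zero, which is what makes the limit Carrollian.

\begin{table}[hbt]
\begin{tabular}{c|cccc|c}
 & $h_{\rm even}$ & $h_{\rm odd}$ & $\Pi_{\rm even}$ & $\Pi_{\rm odd}$ & reflection\\\hline
magnetic & $1$ & $1$ & $\epsilon$ & $\epsilon$ & $t$\\
\textbf{rotating} & $1$ & $\epsilon$ & $\epsilon$ & $1$ & $t$--$\varphi$
\end{tabular}
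\caption{Scaling of the spatial metric $h$ and its momentum $\Pi$, split by their parity under $\varphi\to-\varphi$.}
\label{tab:1}
\end{table}

We now derive the three results in turn. Let $\Sigma$ be a compact connected $(D-1)$-manifold bounded by an outer wall $\cB$ and a connected inner surface $\cS$. On either boundary, $\sigma_{AB}$ is the induced metric, $\nu$ the unit normal pointing from $\cS$ towards $\cB$, $k_{AB}$ the extrinsic curvature, and $k$ its trace. All fields are smooth up to the boundary and periodic in $x^0$ with period $\ell=\beta\kappa$, where $\beta=1/T$. We start from the Euclidean Einstein action in Hamiltonian form \cite{BMY,BY,BTZ},
\begin{align}
\frac{\Gamma}{\hbar}&=\frac{1}{16\pi G_M\kappa}\oint\dd x^0\!\int_\Sigma\Big[\Pi^{ij}\Big(\Lie_{\cN}-\frac{i}{\epsilon}\,\partial_0\Big)h_{ij}+N\cH\Big]\nonumber\\
&\quad+\frac1\kappa\oint\dd x^0\oint_\cB N\cE-\frac{A}{4G_M\kappa}~,
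\label{eq:einstein}
\end{align}
where $A$ is the area of $\cS$ and
\begin{align}
\cH(h,\Pi)&=\sqrt h\,(2\Lambda-R)+\frac{1}{\sqrt h}\Big(\Pi^{ij}\Pi_{ij}-\frac{(\Pi^i{}_i)^2}{D-2}\Big)\nonumber\\
\cE&=\frac{\sqrt\sigma\,(k_0-k)}{8\pi G_M}~.
\end{align}
The reference term $k_0$ depends only on $\sigma$. In these conventions a real shift $\cN$ describes real angular velocity, and an imaginary shift is a Euclidean one. The parameter $\epsilon$ is that of Ref.~\cite{EFG}, $(c,\hbar,G_N)\to(\epsilon c,\hbar/\epsilon,\epsilon^4G_N)$. It drops out of the prefactor and, once the thermal circle is given the coordinate length $\ell$, remains only in front of time derivatives.\footnote{If $1/\epsilon$ is an integer, Eq.~\eqref{eq:einstein} is the ordinary Einstein action of a configuration that repeats itself $1/\epsilon$ times around the thermal circle.}

On $\cB$ we prescribe $x^0$-independent values of $\sigma$, $N$, and a tangential shift. On $\cS$ lapse and shift vanish, and $\sigma$ is independent of $x^0$ but otherwise free. Elsewhere $N>0$. We impose no condition on $\partial_\nu N$ or $k_{AB}$ at $\cS$.

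Let the fields be invariant under a torus $U(1)^n$ with angles $\varphi^I$, and let $\Sigma$ admit a smooth reflection $\cP:\varphi^I\to-\varphi^I$ that maps each orbit to itself. Every invariant tensor splits into a smooth even and a smooth odd part. Invariant scalars are even, so the full contraction of an even with an odd tensor vanishes pointwise. Following Table~\ref{tab:1}, we write
\begin{equation}
h=g+\epsilon\,b\qquad\Pi=p+\epsilon\,\pi\qquad\cN=M+\frac{i}{\epsilon}\,U
\label{eq:split}
\end{equation}
with $g,\pi,U$ even and $b,p,M$ odd. On the wall we take $\sigma$ even and $U=0$. Define $D_0=\partial_0-\Lie_U$. Since $p^{ij}D_0g_{ij}$ and $\pi^{ij}D_0b_{ij}$ vanish by parity, the first term in Eq.~\eqref{eq:einstein} equals
\begin{equation}
-i\pi^{ij}D_0g_{ij}-ip^{ij}D_0b_{ij}+p^{ij}\Lie_Mg_{ij}+\epsilon^2\pi^{ij}\Lie_Mb_{ij}~.
\end{equation}
The map $(h,\Pi)\to(\cP^*h,-\cP^*\Pi)$ reverses the sign of $\epsilon$ in $h$ and $\Pi$, and it leaves $\cH$, $\cE$, and $A$ unchanged. These quantities are therefore even in $\epsilon$. Hence $\Gamma/\hbar=I_\TG+\mathcal O(\epsilon^2)$ for all smooth fields, on-shell or not, with
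\begin{widetext}
\begin{equation}
I_\TG=\frac{1}{16\pi G_M\kappa}\oint\dd x^0\int_\Sigma\Big[-i\pi^{ij}D_0g_{ij}-ip^{ij}D_0b_{ij}+p^{ij}\Lie_Mg_{ij}+N\,\cH(g,p)\Big]+\frac1\kappa\oint\dd x^0\oint_\cB N\cE-\frac{A}{4G_M\kappa}~.
\label{eq:main}
\end{equation}
\end{widetext}
From here on all geometric quantities refer to $g$.

Equation~\eqref{eq:main} is the action of rotating tantum gravity. Its canonical pairs are $(g,\pi)$ and $(b,p)$, which are just the components of $(h,\Pi)$. The multipliers $N$ and $M$ impose $\cH(g,p)=0$ and $\nabla_jp^{ij}=0$. These constraints depend only on the mutually commuting variables $g$ and $p$, so all their Poisson brackets with each other vanish. The constraint imposed by $U$ acts on them by Lie derivative. This is the zero-signature algebra that characterizes Carroll theories \cite{Henneaux,HSR}, extended by $n$ abelian Gauss laws, and it establishes our first result.

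For $n=0$ the fields $b,p,M$ are absent, and we recover magnetic Carroll gravity without any symmetry assumption. Its spherical reduction is the model of \cite{EFG}. For $n>0$, $b$ is the Kaluza--Klein gauge field and $p$ its electric field. We have thus taken the magnetic limit for everything except this gauge field, for which we took the electric limit, extending to all dimensions the idea used for BTZ in \cite{CBH}. The theorem of \cite{KKT} is respected: the Carroll metric will be static, and rotation resides in $p$, which now sources the spatial curvature.

Next, we classify the saddles with real $g,p,N,M,U$. Varying $\pi$, $b$, $p$, and $g$ gives
\begin{subequations}
\label{eq:eom}
\begin{align}
D_0g_{ij}&=0 & D_0p^{ij}&=0\label{eq:frozen}\\
iD_0b_{ij}&=\mathsf B_{ij} & -iD_0\pi^{ij}&=\mathsf A^{ij}\label{eq:flow}
\end{align}
\end{subequations}
where, with $\hat p_{ij}=p_{ij}-g_{ij}\,p^k{}_k/(D-2)$ and the Einstein tensor $G^{ij}$ of $g$,
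\begin{align}
\mathsf B_{ij}&=\Lie_Mg_{ij}+\frac{2N}{\sqrt g}\,\hat p_{ij}\label{eq:B}\\
\mathsf A^{ij}&=\sqrt g\,\big(NG^{ij}+N\Lambda g^{ij}-\nabla^i\nabla^jN+g^{ij}\nabla^2N\big)\nonumber\\
&\quad+\frac{N}{\sqrt g}\Big(2p^{ik}\hat p_k{}^j-\frac12\,g^{ij}p^{kl}\hat p_{kl}\Big)-\Lie_Mp^{ij}~.\label{eq:A}
\end{align}
The tensor $\mathsf A$ is even and $\mathsf B$ is odd, so restricting the variations by parity loses none of their components. At the wall, the boundary terms from $\delta R$ cancel against $\delta\cE$ in the usual way \cite{BY}. At $\cS$, where $N=0$, integrating $-N\sqrt g\,\delta R$ by parts leaves $2\,\partial_\nu N\,\delta\sqrt\sigma$. Together with the variation of the area this yields
\begin{equation}
\oint\dd x^0\,\partial_\nu N=2\pi\qquad\textrm{at every point of }\cS~.
\label{eq:cone}
\end{equation}

The key step is to remove $U$. Let $\psi_{x^0}$ be the flow of $-U$. By Eq.~\eqref{eq:frozen} the pull-back $\psi_{x^0}^*g$ is independent of $x^0$, so periodicity makes $\psi_\ell$ an isometry of $g$ at $x^0=0$. This isometry fixes $\cS$ pointwise, since $U$ vanishes there, and it maps the inward normal to itself. Its differential on $\cS$ is thus the identity, and because $\Sigma$ is connected, $\psi_\ell$ is the identity. Pulling back all fields by $\psi_{x^0}$ therefore sets $U=0$ without spoiling periodicity or the boundary conditions.

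In this gauge $g$ and $p$ do not depend on $x^0$. Integrate Eq.~\eqref{eq:flow} around the thermal circle. The left-hand sides drop out, and the right-hand sides are linear in $(N,M)$. Denoting averages over $x^0$ by a bar, we obtain
\begin{equation}
\mathsf A^{ij}[\bar N,\bar M]=0=\mathsf B_{ij}[\bar N,\bar M]\qquad\cH=0=\nabla_jp^{ij}~.
\label{eq:KID}
\end{equation}
These are the constraints and Hamilton's equations of Lorentzian Einstein gravity with all time derivatives set to zero, \textit{i.e.}, the equations for Killing initial data \cite{Moncrief}. They state that
\begin{equation}
\dd s^2=-\bar N^2\dd t^2+g_{ij}(\dd x^i+\bar M^i\dd t)(\dd x^j+\bar M^j\dd t)
\label{eq:lift}
\end{equation}
is a vacuum solution. It is invariant under $t\to-t$ combined with $\cP$. Its Killing vector $\partial_t$ vanishes on $\cS$, with surface gravity $\partial_\nu\bar N=2\pi/\ell=2\pi T/\kappa$ by Eq.~\eqref{eq:cone}.

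Conversely, take a non-extremal vacuum black hole of the form \eqref{eq:lift}, with this reflection symmetry and the given wall data and surface gravity. Setting $\pi=b=U=0$ solves all equations, including the one obtained from varying $U$, which is linear in $\pi$ and $b$. The correspondence between saddles and black holes is therefore exact, up to the fields $\pi$, $b$, $N-\bar N$, $M-\bar M$, none of which affects the on-shell action. The Boyer--Lindquist slices of Kerr and of Myers--Perry \cite{MP}, with arbitrary non-extremal spins, are examples. More generally, Schiffrin and Wald showed that asymptotically flat stationary axisymmetric vacuum black holes in any dimension have the $t$--$\varphi$ symmetry, provided the isometry group acts as on a trivial principal bundle away from the axes \cite{SW}.

The surface $\cS$ is automatically extremal. Indeed, $\mathsf B=0$ gives $\nabla_{(i}\bar M_{j)}=0$ on $\cS$. The tangential derivatives of $\bar M$ vanish there too, so $\nabla_i\bar M_j=0$ and $\Lie_{\bar M}p=0$. Then $\mathsf A=0$ reduces to $\nabla_i\nabla_j\bar N=g_{ij}\nabla^2\bar N$, whose trace implies $\nabla_i\nabla_j\bar N=0$. The tangential components read $k_{AB}\,\partial_\nu\bar N=0$. Thus $\cS$ is totally geodesic, which generalizes the Carroll extremal surfaces of \cite{CBH} to rotating solutions in any dimension.

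On a saddle the kinetic terms in Eq.~\eqref{eq:main} vanish by Eq.~\eqref{eq:frozen}, $\cH$ vanishes, and $p^{ij}\Lie_Mg_{ij}$ is a total derivative. With $\cJ_A=-\sqrt\sigma\,p_{Aj}\nu^j/(8\pi G_M\sqrt g)$ we find, for small $\kappa$,
\begin{equation}
\ln Z_\TG\approx-I_\TG=\frac{A}{4G_M\kappa}-\beta\oint_\cB\big(N\cE-M^A\cJ_A\big)~.
\label{eq:lnZ}
\end{equation}
Now consider a family of saddles with the same wall metric. After rescaling $x^0$ to have unit period, $\beta$ enters only through the wall values of $\beta N$ and $\beta M$. Stationarity of the action then gives $\delta I_\TG=\oint_\cB[\cE\,\delta(\beta N)-\cJ_A\,\delta(\beta M^A)]$, so $\cE$ and $\cJ_A$ are the thermodynamic densities of energy and angular momentum. Comparing with Eq.~\eqref{eq:lnZ} and its variation yields
\begin{equation}
S=\frac{A}{4G_M\kappa}\qquad T\,\delta S=\oint_\cB\big(N\,\delta\cE-M^A\delta\cJ_A\big)~.
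\label{eq:firstlaw}
\end{equation}
This holds in any cavity, and it completes our second result. The Hamiltonian route to the first law is the one familiar from Einstein gravity \cite{BY,SudarskyWald}. When the wall recedes to flat infinity, $N\to1$ and $M\to\Omega^I\partial_{\varphi^I}$, and the first law becomes $\delta E=T\,\delta S+\Omega^I\delta J_I$.

Two remarks follow from the derivation. First, it shows why the magnetic limit has no rotating ensemble. There the term containing $M$ is of order $\epsilon$ and disappears. If one tries instead to set $U=\Omega'\partial_\varphi$ on the wall, then $\psi_\ell$ rotates the wall by the angle $-\ell\Omega'$. Since $\psi_\ell$ is the identity, there is no black hole saddle unless this rotation is trivial.

Second, parity was used in the classification only to check that no equation is lost. Equations~\eqref{eq:eom}--\eqref{eq:firstlaw} therefore remain valid if $g,\pi,b,p,M,U$ are arbitrary tensors with no symmetry at all, and the saddles are then all non-extremal stationary vacuum black holes of the form \eqref{eq:lift}. The price is a second full canonical pair, of the kind produced by the odd-power expansion of \cite{Kerroll}. We claim no novelty for the bulk Lagrangian in that unprojected form.

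For Kerr, set $\Delta=r^2-2mr+a^2$, $\Xi=r^2+a^2\cos^2\theta$, $\mu=\sqrt{m^2-a^2}$, and $r_+=m+\mu$. The saddle is
\begin{subequations}
\label{eq:kerr}
\begin{align}
g_K&=\Xi\,\Big(\frac{\dd r^2}{\Delta}+\dd\theta^2\Big)+X_K\,\dd\varphi^2\\
X_K&=\frac{\sin^2\theta}{\Xi}\,\big[(r^2+a^2)^2-a^2\Delta\sin^2\theta\big]\\
N^2&=\frac{\Delta\sin^2\theta}{X_K}\qquad M^\varphi=\Omega-\frac{2mar\sin^2\theta}{\Xi\,X_K}
\end{align}
\end{subequations}
with $p_{ij}=-\sqrt g\,\Lie_Mg_{ij}/(2N)$. The condition $M=0$ at $r=r_+$ and Eq.~\eqref{eq:cone} require $\Omega=a/(2mr_+)$ and $T=T_K$, where
\begin{equation}
T_K=\frac{\kappa\,\mu}{4\pi m\,r_+}~.
\label{eq:TK}
\end{equation}
The charges are $E=m/G_M$ and $J=ma/G_M$, and the entropy is $S=2\pi mr_+/(G_M\kappa)$. Equation~\eqref{eq:lnZ} gives
\begin{equation}
\ln Z_\TG\approx-\frac{\beta m}{2G_M}~.
\end{equation}
This is the Gibbons--Hawking value \cite{GH}, now obtained from a Carroll action. For $a=0$ it is the result of \cite{EFG}.

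Finding a saddle does not tell us whether it minimizes the action, so we now go off-shell. We take $D=4$, $\Lambda=0$, $n=1$, and let $\Sigma$ be the exterior of a ball, with the wall term replaced by the ADM energy $E$ \cite{RT}. We fix $J$ instead of $\Omega$ and call the resulting action $I_J=I_\TG+\beta\Omega J$.

The multipliers $\pi$ and $b$ impose Eq.~\eqref{eq:frozen}. By the argument given above, $g$ and $p$ may then be taken independent of $x^0$, and only the averages of $N$ and $M$ appear. We drop their bars. Time independence is thus a property of the limiting theory and not an ansatz. We use conformal gauge on the half-strip $s\geq0$, $0\leq\theta\leq\pi$, with $\cS$ at $s=0$ (see \cite{CN} for the existence of such coordinates),
\begin{equation}
g=\frac{e^{2\gamma}}{X}\,(\dd s^2+\dd\theta^2)+X\,\dd\varphi^2\qquad W:=N\sqrt X~.
\end{equation}
The constraint imposed by $M$ is solved by a twist potential, $p^s{}_\varphi=\frac12\partial_\theta\omega$ and $p^\theta{}_\varphi=-\frac12\partial_s\omega$, with $8G_MJ=\omega|_{\theta=0}-\omega|_{\theta=\pi}$. We impose no further equation, in particular not $\cH=0$.

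Let $\partial$ be the flat gradient on the strip. Regard $\Phi=(X,\omega)$ as a map into the hyperbolic plane, with $|\partial\Phi|^2=(|\partial X|^2+|\partial\omega|^2)/X^2$. From
\begin{equation}
-\sqrt g\,R=\sqrt X\,\Big(2\partial^2\gamma+\frac{|\partial X|^2}{2X^2}\Big)\qquad\frac{p^{ij}p_{ij}}{\sqrt g}=\frac{|\partial\omega|^2}{2X^{3/2}}
\end{equation}
we obtain
\begin{align}
I_J&=\frac{\beta}{8G_M}\int\dd s\,\dd\theta\;W\Big(2\partial^2\gamma+\frac12|\partial\Phi|^2\Big)\nonumber\\
&\quad+\beta E-\frac{\pi}{2G_M\kappa}\int_{s=0}\dd\theta\;e^\gamma~.
\label{eq:IJ}
\end{align}
The first two terms are evaluated at a common cutoff, which is then removed.

For every $\mu>0$ there is exactly one Kerr solution with the given $J$. Its mass parameter $m(\mu)$ is the positive root of
\begin{equation}
m^4-\mu^2m^2=G_M^2J^2~.
\label{eq:mmu}
\end{equation}
With $r=m+\mu\cosh s$ it has $e^{2\gamma_K}=\Xi X_K$ and
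\begin{align}
W_K&=\rho:=\mu\sinh s\,\sin\theta\\
\omega_K&=2ma\Big(3\cos\theta-\cos^3\theta+\frac{a^2\cos\theta\sin^4\theta}{\Xi}\Big)~.\nonumber
\end{align}
Its field equations say that $\partial^2\rho=0$, that the bracket in Eq.~\eqref{eq:IJ} vanishes, and that $\Phi_K$ is harmonic, $\nabla\cdot(\rho\,\partial\Phi_K)=0$. Here and below $\nabla$ is the connection pulled back from the hyperbolic plane.

A general configuration is specified by the modulus $\mu$, the lapse, and three functions $v,w,\chi$,
\begin{equation}
X=e^{2v}X_K\qquad\omega=\omega_K+wX_K\qquad\gamma=\gamma_K+\chi~.
\end{equation}
We require $v,w,\chi,N-1$ to be smooth axisymmetric functions on $\Sigma$ of order $1/\bar r$, where $\bar r=\mu e^s/2$, with each Cartesian derivative improving the decay by one power. They need not be small. Smoothness of $g$ and $p$ demands
\begin{equation}
w=0\qquad\chi=2v\qquad\textrm{on the axis.}
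\label{eq:axis}
\end{equation}

The conformal factor $\gamma$ enters Eq.~\eqref{eq:IJ} linearly in the bulk and concavely on $\cS$. Following Gibbons, Hawking, and Perry \cite{GHP}, it should be integrated along the imaginary direction, through the maximum of the action. We accordingly define the reduced action $I_{\rm red}=\sup_\gamma I_J$ at fixed $\mu,W,\Phi$. Our third result is that $I_{\rm red}=+\infty$ unless $W=\rho$, in which case
\begin{equation}
I_{\rm red}=\beta F(\mu)+\frac{\beta\,\cD[\Phi]}{8G_M}\qquad\cD\geq\frac12\int\dd s\,\dd\theta\;\rho\,|\partial d|^2~.
\label{eq:reduced}
\end{equation}
Here $d$ is the hyperbolic distance between $\Phi$ and $\Phi_K$, the functional $\cD$ vanishes if and only if $\Phi=\Phi_K$, and
\begin{equation}
F(\mu)=\frac{1}{G_M}\Big[m(\mu)+\frac\mu2\Big(\ln\frac{T_K(\mu)}{T}-1\Big)\Big]~.
\label{eq:F}
\end{equation}

To prove this, first shift $\gamma$ by a function $f$ of compact support inside the strip. The action changes by a multiple of $\int f\,\partial^2W$, so the supremum is infinite unless $W$ is harmonic. In that case $W-\rho$ is a bounded harmonic function that vanishes on the boundary of the half-strip, and hence $W=\rho$.

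Next, we use the convexity argument of Schoen and Zhou \cite{SZ}. Join $\Phi_K$ to $\Phi$ pointwise by the geodesics $\Phi_\tau=\exp_{\Phi_K}(\tau\xi)$, $0\leq\tau\leq1$, so that $|\xi|=d$. In the orthonormal frame $(X_K\partial_X,X_K\partial_\omega)$ the components of $\xi$ are smooth functions of $v$ and $w$ alone,
\begin{equation}
\xi^X=2v+\mathcal O(w^2)\qquad\quad\xi^\omega=\mathcal O(w)~.
\end{equation}
Each component of $\partial\Phi_\tau$ is a Jacobi field. Since the target has curvature $-1$,
\begin{equation}
\frac12\,\partial_\tau^2\,|\partial\Phi_\tau|^2=|\nabla\dot\Phi_\tau|^2+|\dot\Phi_\tau\wedge\partial\Phi_\tau|^2\geq|\partial d|^2~,
\label{eq:convex}
\end{equation}
where the dot is $\partial_\tau$ and the inequality follows from $|\dot\Phi_\tau|=d$. Taylor's formula in $\tau$ gives
\begin{equation}
Q:=\frac12|\partial\Phi|^2-\frac12|\partial\Phi_K|^2-\langle\partial\Phi_K,\nabla\xi\rangle\geq\frac12|\partial d|^2~.
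\end{equation}
We define $\cD=\int\dd s\,\dd\theta\,\rho\,Q$. This integral converges, because Eq.~\eqref{eq:convex} and our boundary conditions imply $Q=\mathcal O(\bar r^{-2})$ uniformly in $\theta$. It obeys the bound in Eq.~\eqref{eq:reduced}. As $d\to0$ at infinity, it vanishes only for $d=0$.

The Kerr field equations turn the bulk integrand of Eq.~\eqref{eq:IJ} into $\rho\,Q+\partial\cdot j$, with
\begin{equation}
j=2\rho\,\partial\chi-2\chi\,\partial\rho+\rho\,\langle\partial\Phi_K,\xi\rangle~.
\end{equation}
There are three fluxes to evaluate.

On the axis, $\partial_\theta\ln X_K\simeq2\cot\theta$ and $\xi^X=2v$, while $\partial\omega_K/X_K$ is bounded. The outward flux density is $\mu\sinh s\,(2\chi-4v)$, which vanishes by Eq.~\eqref{eq:axis}.

On $\cS$ we have $\rho=0$ and $\partial_s\Phi_K$ is bounded. The outward flux is $2\int_{-\mu}^{\mu}\chi\,\dd z$, where $z=\mu\cos\theta$.

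At infinity $\partial_s\ln X_K=2+\mathcal O(1/\bar r)$, so that
\begin{equation}
j_s=\bar r\sin\theta\,\big(2\partial_s\chi-2\chi+4v\big)+\mathcal O(1/\bar r)~.
\end{equation}
To leading order, the orthonormal components of $g-g_K$ are $\mathrm{diag}(2\chi-2v,\,2\chi-2v,\,2v)$. The ADM integrand $\partial_jg_{ij}-\partial_ig_{jj}$ therefore differs from that of Kerr by the radial component $-2\partial_{\bar r}\chi+2(\chi-2v)/\bar r$. This gives $8G_ME=8m-\int\dd\theta\,j_s$ up to terms that vanish as the cutoff is removed. The flux at infinity thus cancels against the change in energy.

Finally, $e^{\gamma_K}=2mr_+\sin\theta$ on $\cS$, so Eq.~\eqref{eq:TK} gives $A=(\kappa/T_K)\int e^\chi\,\dd z$. Collecting all terms, we arrive at the exact identity
\begin{equation}
\frac{G_MI_J}{\beta}=m+\frac{\cD}{8}+\frac14\int_{-\mu}^{\mu}\dd z\,\Big(\chi-\frac{T}{T_K}\,e^\chi\Big)~.
\label{eq:identity}
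\end{equation}
The integrand is maximal for $e^\chi=T_K/T$. Equation~\eqref{eq:axis} restricts $\chi$ only at the two end points, so smooth functions approach this maximum arbitrarily closely. This proves Eqs.~\eqref{eq:reduced} and \eqref{eq:F}.

The flux computation has a predecessor in mathematical relativity. For data that satisfy the constraints and have a minimal boundary, it gives the mass inequality $G_ME\geq m+\frac14\int\chi\,\dd z$ of Khuri, Sokolowsky, and Weinstein \cite{KSW}, which builds on \cite{GibbonsHolzegel,Dain,CN,SZ}. There the horizon integral is left uncontrolled. What is new here is that the thermal action pairs it with the area term into a concave function, so that it can be eliminated exactly, with neither the Hamiltonian constraint nor minimality assumed.

Equation~\eqref{eq:identity} also shows that Kerr is the only saddle in our class. At a saddle, $W=\rho$ and $e^\chi=T_K/T$ on $\cS$. Vary $\Phi$ along $\Phi_\tau$, adjusting $\chi$ to maintain Eq.~\eqref{eq:axis}. Stationarity requires $\partial_\tau\cD[\Phi_\tau]=0$ at $\tau=1$. But $\cD[\Phi_\tau]$ is convex and vanishes at $\tau=0$, so this derivative is at least $\cD[\Phi]$, and hence $\Phi=\Phi_K$. Then $\chi=0$ on the axis, which forces $T_K=T$. The constraint $\partial^2\chi=0$ now gives $\chi=0$ everywhere. This is the classic uniqueness theorem \cite{Robinson,Mazur}, recovered from the TG action.

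The question of stability is now reduced to the function $F$. Equation~\eqref{eq:mmu} gives $m'=\mu m/(2m^2-\mu^2)$, and Eq.~\eqref{eq:TK} then yields
\begin{equation}
\frac{T_K'}{T_K}=\frac1\mu-\frac{m'}{m}-\frac{m'+1}{m+\mu}=\frac{2m^2-2m\mu-\mu^2}{\mu\,(2m^2-\mu^2)}~.
\label{eq:Tprime}
\end{equation}
Thus $m'+\mu T_K'/(2T_K)=\frac12$, and
\begin{equation}
F'(\mu)=\frac{1}{2G_M}\ln\frac{T_K(\mu)}{T}~.
\label{eq:Fprime}
\end{equation}
The critical points of $F$ are the Kerr black holes of temperature $T$, where $F=E-TS$. The numerator in Eq.~\eqref{eq:Tprime} changes sign at $\mu/m=\sqrt3-1$, \textit{i.e.}, at $a^2/m^2=2\sqrt3-3$. This is the point where the specific heat at fixed $J$ diverges \cite{Davies}. We draw two conclusions.
\begin{enumerate}
\item At a saddle, the Hessian of $I_{\rm red}$ is block diagonal in $(\mu,\xi)$. The $\xi$-block is positive by Eq.~\eqref{eq:convex}, and $F''=T_K'/(2G_MT_K)$. Hence Kerr has exactly one negative mode for $a^2/m^2<2\sqrt3-3$, and none for $a^2/m^2>2\sqrt3-3$. At $a=0$ the count agrees with that of Gross, Perry, and Yaffe \cite{GPY}.
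\item For $J\neq0$ the ratio $\mu/m$ increases with $\mu$, so $T_K$ rises from zero to a single maximum and then decays to zero. For $T$ below this maximum there are two saddles, $\mu_1<\mu_2$. By Eq.~\eqref{eq:Fprime}, $F$ decreases on $(0,\mu_1)$ and increases on $(\mu_1,\mu_2)$. The rapidly rotating saddle $\mu_1$ is therefore the unique absolute minimum of $I_{\rm red}$ among all configurations with $\mu\leq\mu_2$, however far they are from Kerr. Every path from it to lower action must cross $\mu=\mu_2$, and the lowest crossing is the other Kerr saddle. The barrier height is exactly $\beta[F(\mu_2)-F(\mu_1)]$.
\end{enumerate}
Finite-dimensional families of off-shell geometries show that thermodynamic instability implies a negative mode, and they provide free energy landscapes for Kerr \cite{MPS,WLLW}. Such families cannot exclude additional negative modes. Equation~\eqref{eq:reduced} does so for all modes of the limiting theory.

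We close with the limitations of these results, beginning with the technical ones.

The limit $\epsilon\to0$ was taken in the action, and the partition function was evaluated at leading order in $\kappa$, as in \cite{EFG}. We have not constructed a path-integral measure or computed loop corrections. Doing so will require a treatment of the flat directions in $\pi$ and $b$. The contraction \eqref{eq:split} also requires axisymmetry, so it has nothing to say about superradiant modes. The unprojected action has no such restriction, but we have established only its saddles and their thermodynamics, not their stability.

The bound \eqref{eq:reduced} relies on the stated prescription for the conformal factor. Imposing the Hamiltonian constraint first is a different prescription. It leads to the Penrose inequality with angular momentum, for which a proof was recently announced \cite{OpenAI}, and which we have not used. Moreover, $F\to-\infty$ at large $\mu$, so rapidly rotating Kerr is only metastable, as expected for flat asymptotics. A cavity \cite{York} or a negative cosmological constant should cure this. Our first two results cover both, but the third does not. For $\Lambda\neq0$, for instance, the bulk action is no longer linear in $\gamma$.

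On the conceptual side, the scaling of $G_N$, $\hbar$, and $c$ does not by itself define a limiting theory. One must also choose the submanifold of phase space around which to contract, and this choice decides which black holes survive. Time reversal selects the static ones, while the $t$--$\varphi$ reflection keeps the rotating ones as well. It would be interesting to find the corresponding choice at the dual corner TG$^\ast$ of \cite{EFG}. Another natural next step is the one-loop partition function of rapidly rotating Kerr, for which Eq.~\eqref{eq:reduced} supplies a real action with a positive Hessian.

\end{document}
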